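\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\sS}{\mathscr S}
\newcommand{\sX}{\mathscr X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title[Rigidity inequalities for distance comparisons]{Rigidity inequalities for distance comparisons and the convergence rate of ordinal embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
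We determine how accurately $n$ random points in a domain of $\R^d$, $d\ge2$, are fixed, up to a similarity, by the order of their mutual distances. If all distances are ranked, the largest error of a configuration with the same ranking is $n^{-3}\exp(\Theta(\sqrt{\log n}))$. If only distances with a common endpoint are compared, it is $n^{-2}$ up to a power of $\log n$. The previous bounds were $(\log n/n)^{1/d}$ and $(\log n/n)^{1/(2d)}$. For arbitrary $\eps$-dense sets we prove the bound $O(\eps^{2d/(d+1)})$ in both settings, in place of $O(\eps)$ and $O(\sqrt\eps)$, and show that the exponent cannot exceed $2$. The upper bounds follow from one-sided discrete versions of the nonlocal Korn inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a domain. A continuous map $\phi:\Omega\to\R^d$ satisfies
\begin{equation}\label{eq:triple}
|x-a|<|b-a|\quad\Longrightarrow\quad|\phi(x)-\phi(a)|\le|\phi(b)-\phi(a)|
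\end{equation}
for all $x,a,b$ exactly when $\phi(x)=\lambda Qx+c$ with $\lambda\ge0$, $Q^TQ=I$ and $c\in\R^d$. We call these maps \emph{similarities} and write $\sS$ for their class. On a finite set $X$ there are other solutions of \eqref{eq:triple}, and even of the stronger condition
\begin{equation}\label{eq:quad}
|x-a|<|b-b'|\quad\Longrightarrow\quad|\phi(x)-\phi(a)|\le|\phi(b)-\phi(b')|.
\end{equation}
Their distance from $\sS$ is measured by
\[
\Delta_m(X):=\sup_\phi\ \min_{S\in\sS}\ \max_{x\in X}|S(\phi(x))-x|,\qquad m=3,4.
\]
The supremum runs over the nonconstant maps $\phi:X\to\R^d$ that satisfy \eqref{eq:triple} for all triples if $m=3$, and \eqref{eq:quad} for all quadruples if $m=4$. Clearly $\Delta_4\le\Delta_3$.

Finding such a map from the comparisons alone is the problem of \emph{ordinal embedding}, or nonmetric multidimensional scaling \cite{Shepard62,Kruskal}, and $\Delta_m(X)$ is the largest error that a solution can have. The question of how quickly this error decreases as points are added goes back to Shepard \cite{Shepard66}. Upper bounds were proved by Arias-Castro \cite{AC}. Ellenberg and Jain \cite{EJ} found the worst-case exponent on the line and left higher dimensions open. We show that for a sample $X_n$ of $n$ random points, in every dimension $d\ge2$,
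\begin{equation}\label{eq:rates}
\Delta_3(X_n)=n^{-2}(\log n)^{O(1)},\qquad \Delta_4(X_n)=n^{-3}e^{\Theta(\sqrt{\log n})}
\end{equation}
with probability tending to one. The powers of $n$ count the comparisons in which one point takes part. The factor $e^{\Theta(\sqrt{\log n})}$ comes from collective motions, in which a displaced point pushes a growing tree of other points by decreasing amounts.

Our trilateration step resembles one in Scott's proof of nonlocal geometric rigidity \cite{Scott}, which builds on work of Kohn \cite{Kohn}. Scott shows that a map that nearly preserves distances on average is close to one rigid motion. The main step locates a point by its distances to a whole ball of anchors \cite[Lemma 3.4 and Theorem 3.5]{Scott}, so that the anchors need only be controlled on average. The errors are then summed over dyadic scales.

In ordinal embedding no distance is known. However, two nearly equal distances must change by nearly the same amount, or else in the direction that preserves their order. Such a \emph{tie} is a one-sided distance measurement. We locate each point by trilateration from ties of both signs, using anchors that are controlled on average or on a large subset. The rate is set by the smallest gap at which there are enough ties to do so.

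\section{Setup and main results}

Throughout, $d\ge2$ and $\Omega\subset\R^d$ is a bounded connected Lipschitz domain. A finite set $X\subset\Omega$ is \emph{$\eps$-dense} if every point of $\Omega$ is within distance $\eps$ of it. A \emph{random sample} is a set $X_n=\{x_1,\dots,x_n\}$, where $x_1,x_2,\dots$ are independent with a common density on $\Omega$ that is bounded above and below by positive constants. The constants $c,C>0$ in the theorems depend only on $\Omega$ and these bounds. In the proofs they may also depend on balls that have been fixed.

Our first result is the precise form of \eqref{eq:rates}.

\begin{theorem}\label{thm:random}
Let $X_n$ be a random sample.
\begin{itemize}
\item[(i)] Almost surely, for all large $n$,
\[
\Delta_3(X_n)\le n^{-2}(\log n)^{8d},\qquad\Delta_4(X_n)\le n^{-3}e^{C\sqrt{\log n}}.
\]
\item[(ii)] For each $\gamma>0$, we have $\Delta_3(X_n)\ge\gamma n^{-2}$ with probability at least $1-C\gamma-o(1)$. Moreover, $\Delta_4(X_n)\ge n^{-3}e^{c\sqrt{\log n}}$ with probability $1-o(1)$.
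\end{itemize}
\end{theorem}

The second result needs no randomness. It shows that the error is always of smaller order than the spacing of the points.

\begin{theorem}\label{thm:dense}
Every $\eps$-dense set $X\subset\Omega$ with at least two points satisfies
\[
\Delta_4(X)\le\Delta_3(X)\le C\eps^{2d/(d+1)}.
\]
For every small $\eps$ there is an $\eps$-dense set with $\Delta_4(X)\ge c\eps^2$.
\end{theorem}

\begin{remark}
We do not determine the power of $\log n$ in $\Delta_3(X_n)$, nor the position of the worst-case exponent in the interval $[2d/(d+1),2]$.
\end{remark}

Both upper bounds come from a linearized statement. For $w:X\to\R^d$ let
\[
\cD[w](x,y):=(w(x)-w(y))\cdot(x-y).
\]
Up to normalization this is the linearized microstrain of peridynamics. For a quadruple $z=(x,a,b,b')$ define its gap and the variation of its gap by
\[
g(z):=\tfrac12\big(|x-a|^2-|b-b'|^2\big),\qquad L[w](z):=\cD[w](x,a)-\cD[w](b,b').
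\]
A triple $(x,a,b)$ is identified with $(x,a,b,a)$, and $a$ is its \emph{pivot}. We call $z$ a \emph{positive $\tau$-tie} if $0<g(z)\le\tau$, and a \emph{negative $\tau$-tie} if $-\tau\le g(z)<0$. Let $[w]_{m,\tau}$ be the least nonnegative number such that, among $m$-tuples of points of $X$,
\begin{equation}\label{eq:onesided}
L[w]\ge-[w]_{m,\tau}\ \text{ on positive $\tau$-ties},\qquad L[w]\le[w]_{m,\tau}\ \text{ on negative $\tau$-ties}.
\end{equation}
The two conditions are equivalent, by exchanging the two pairs. The \emph{infinitesimal similarities} form the space
\[
\sX:=\{x\mapsto\lambda x+Ax+c:\ \lambda\in\R,\ A=-A^T,\ c\in\R^d\}.
\]
We write $\dist(w,\sX):=\min_{\omega\in\sX}\max_X|w-\omega|$.

\begin{theorem}\label{thm:Korn}
The inequality
\begin{equation}\label{eq:Korn}
\dist(w,\sX)\le K\,[w]_{m,\tau}\qquad\text{for all }w:X\to\R^d
\end{equation}
holds in each of the following cases.
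\begin{itemize}
\item[(a)] $X$ is $\eps$-dense with $\eps\le c$, and $m=3$, $K=C$, $\tau=C\eps^{2d/(d+1)}$.
\item[(b)] Almost surely for large $n$: $X=X_n$ is a random sample, and $m=3$, $K=(\log n)^2$, $\tau=n^{-2}(\log n)^{8d-4}$.
\item[(c)] Almost surely for large $n$: $X=X_n$ is a random sample, and $m=4$, $K=e^{\Lambda\sqrt{\log n}}$, $\tau=Kn^{-3}$, where $\Lambda$ is a sufficiently large constant.
\end{itemize}
\end{theorem}

This is a one-sided discrete counterpart, in the maximum norm, of the nonlocal Korn inequality \cite[Theorem 2.7]{Scott}.

\subsection{Ordinal and metric rigidity}

Kleindessner and von Luxburg \cite{KvL} proved that solutions of \eqref{eq:quad} approach similarities as the points become dense. Arias-Castro \cite{AC} extended this to \eqref{eq:triple}. Under a regularity condition on the domain, he obtained the rates $O(\eps)$ for quadruples and $O(\sqrt\eps)$ for triples. For random samples these rates become $(\log n/n)^{1/d}$ and $(\log n/n)^{1/(2d)}$.

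For $d=1$, Ellenberg and Jain \cite{EJ} showed that the worst-case rate for triples is $\eps^{1+o(1)}$. Their lower bound uses sets without three-term arithmetic progressions, and they explored higher dimensions numerically. Theorem \ref{thm:dense} shows that the exponent $1$ is special to the line.

D\'iaz, McDiarmid and Mitsche \cite{DMM} recover uniform points in the unit square from the triple comparisons with error $O(\sqrt{\log n/n})$, by a linear-time algorithm, and ask whether the error can be lowered. By Theorem \ref{thm:random}, the same data determine the points to within $n^{-2+o(1)}$ up to a similarity. We do not study algorithms here.

The exponent $2d/(d+1)$ corresponds to the threshold $(d+1)/2$ in the theorems of Falconer \cite{Falconer} and Mattila and Sj\"olin \cite{MS} on distance sets. We obtain it by comparing incidence counts at consecutive scales. This is the high--low method, which originates with Roth \cite{Roth}; see also \cite{GSW,CPZ}.

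Section \ref{sec:rigidity} contains the trilateration argument and the passage from \eqref{eq:Korn} to bounds on $\Delta_m$. Section \ref{sec:Korn} proves Theorem \ref{thm:Korn} and the upper bounds. The lower bounds are in Section \ref{sec:examples}.

\section{Geometric rigidity lemmas}\label{sec:rigidity}

\subsection{Qualitative rigidity}

The nonlinear statements of this subsection are essentially those of \cite{KvL,AC}. We include short proofs of the versions that we use.

\begin{lemma}\label{lma:exact}
\textup{(i)} A continuous map $\phi:\Omega\to\R^d$ satisfying \eqref{eq:triple} belongs to $\sS$.

\textup{(ii)} If $w:\Omega\to\R^d$ is continuous and $\cD[w](x,a)=\cD[w](b,a)$ whenever $|x-a|=|b-a|$, then $w\in\sX$.
\end{lemma}

\begin{proof}
(i) If $\phi(a)=\phi(b)$ with $a\ne b$, then $\phi$ is constant on $\Omega\cap B(a,|a-b|)$. A level set with two points is therefore open and closed in $\Omega$. So we may assume that $\phi$ is injective. By continuity, $|x-a|=|b-a|$ implies $|\phi(x)-\phi(a)|=|\phi(b)-\phi(a)|$.

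Let $[x,y]$ be a short segment with midpoint $p$. Take a small regular simplex with $d$ vertices, centered at $p$ and orthogonal to the segment. The images of its vertices are distinct and mutually equidistant, hence affinely independent. Each of $\phi(x),\phi(p),\phi(y)$ is equidistant from them, so these three points are collinear. Since $|\phi(p)-\phi(x)|=|\phi(p)-\phi(y)|$, the point $\phi(p)$ is the midpoint of the other two. Thus $\phi$ is locally affine, hence affine. Its linear part maps spheres to spheres.

(ii) On a ball compactly contained in $\Omega$ the hypothesis is preserved by mollification, so we may take $w$ smooth. Letting $x,b\to a$ shows that the symmetric part of $\nabla w(a)$ is a multiple $\lambda(a)I$ of the identity. For a unit vector $e$,
\[
\cD[w](a+re,a)=r\int_0^r\lambda(a+se)\dd s=r^2\lambda(a)+\tfrac12r^3\,\nabla\lambda(a)\cdot e+O(r^4).
\]
The left side does not depend on $e$, so $\lambda$ is constant. Then $w-\lambda\,\id$ has skew-symmetric gradient and is affine.
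\end{proof}

\begin{lemma}\label{lma:qualitative}
If $X_n$ is $\eps_n$-dense and $\eps_n\to0$, then $\Delta_3(X_n)\to0$.
\end{lemma}

\begin{proof}
Let $\phi_n$ satisfy \eqref{eq:triple} on $X_n$, normalized so that its range contains $0$ and has diameter $1$. Along a subsequence the graphs converge in the Hausdorff metric to a compact set $\Gamma$ that projects onto $\overline\Omega$. For $(x,x'),(a,a'),(b,b')\in\Gamma$, the inequality $|x-a|<|b-a|$ implies $|x'-a'|\le|b'-a'|$.

Suppose that $(x,\xi),(x,\xi')\in\Gamma$ and $s:=|\xi-\xi'|>0$. Choose $(c_j,c_j')\in\Gamma$ with $0<|c_{j+1}-x|<|c_j-x|/2$. Comparing with pivot $x$ gives $|c_j'-\xi|\ge s$. For $i<j$, comparing with pivot $c_j$ gives $|c_j'-c_i'|\ge|c_j'-\xi|\ge s$. This contradicts compactness.

Hence $\Gamma$ is the graph of a continuous nonconstant map $\phi$, and $\max_{X_n}|\phi_n-\phi|\to0$. By Lemma \ref{lma:exact}, $\phi$ is an invertible similarity.
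\end{proof}

\subsection{Trilateration from ties}

We will prove \eqref{eq:Korn} by contradiction. Suppose that it fails for $\eps_n$-dense sets $X_n$ and parameters $\tau_n,K_n$, where $\eps_n\to0$ and $K_n\to\infty$. After subtracting a best approximation and normalizing, we obtain fields with
\begin{equation}\label{eq:bad}
\max_{X_n}|w_n|=\dist(w_n,\sX)=1,\qquad[w_n]_{m,\tau_n}\le1/K_n\to0.
\end{equation}
Here $n$ may run through a subsequence. We write $\osc(w;Y)$ for the diameter of $w(Y)$.

\begin{lemma}\label{lma:trilateration}
Assume \eqref{eq:bad}. Then there are no sets $Z_n^1,Z_n^2,Z_n^3\subset X_n$ with both of the following properties.
\begin{itemize}
\item[(E)] There is a ball $B_0\subset\Omega$ such that for all $y\in B_0$ and $j=1,2,3$,
\[
\lim_{r\to0}\limsup_{n\to\infty}\ \osc\big(w_n;Z_n^j\cap B(y,r)\big)=0.
\]
\item[(T)] Let $x\in\overline\Omega$ and $a,b\in\Omega$ be distinct with $|x-a|=|b-a|$, and let $r>0$. Then there is $r'>0$ such that, for large $n$, every $x_n\in X_n\cap B(x,r')$ is the first entry of $\tau_n$-ties $(x_n,a_n,b_n,b_n')$ of both signs with
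\[
a_n\in Z_n^1\cap B(a,r),\qquad b_n\in Z_n^2\cap B(b,r),\qquad b_n'\in Z_n^3\cap B(a,r),
\]
and with $b_n'=a_n$ if $m=3$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that such sets exist. Pass to a subsequence along which the graphs of $w_n$ over $X_n$ and over $Z_n^j$ converge to compact sets $\Gamma$ and $\Gamma^j\subset\Gamma$. Call $y\in\Omega$ \emph{settled} if each $\Gamma^j$ has at most one point $(y,w^j(y))$ over $y$. By (E), the points of $B_0$ are settled.

Let $(x,\xi)\in\Gamma$, and let $a,b$ be settled points as in (T). Apply \eqref{eq:onesided} to the ties of both signs, and let $n\to\infty$ and then $r\to0$. This gives
\begin{equation}\label{eq:limit}
(\xi-w^1(a))\cdot(x-a)=(w^2(b)-w^3(a))\cdot(b-a).
\end{equation}
If this equation is available for a nonempty open set of anchors $a$, then it determines $\xi$, and $\Gamma$ has only one point over $x$.

Suppose that $B(y,r)\subset\Omega$ consists of settled points and that $x\in\Omega\cap B(y,2r)$. Every $a\ne x$ close to $(x+y)/2$ lies in $B(y,r)$, and the sphere about $a$ through $x$ meets $B(y,r)\setminus\{x\}$. Hence $x$ is settled. By sliding a small ball along paths, we see that all points of $\Omega$ are settled.

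Now let $x\in\overline\Omega$, and let $a\in\Omega\setminus\{x\}$ be close to $x$. Since $\Omega$ is open and connected, the sphere about $a$ through $x$ meets $\Omega\setminus\{x\}$. So $\Gamma$ has only one point over $x$. It is therefore the graph of a continuous field $w$ on $\overline\Omega$, and $\max_{X_n}|w_n-w|\to0$. By \eqref{eq:limit} and Lemma \ref{lma:exact}(ii), $w\in\sX$. This contradicts \eqref{eq:bad}.
\end{proof}

For triples we obtain (E) from thin isosceles triangles, in which the displacement of the pivot has little effect. Let $H(x,y)$ be the perpendicular bisector of $x$ and $y$. We have
\begin{equation}\label{eq:bisector}
g(x,a,y)=(y-x)\cdot\Big(a-\frac{x+y}2\Big),
\end{equation}
so $g(x,a,y)/|x-y|$ is the signed distance from $a$ to $H(x,y)$.

Let $B(x_0,2\varrho)\subset\Omega$ with $\varrho\le1$, let $e,v$ be orthogonal unit vectors, and let $0<\theta\le\varrho/4$. Put
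\begin{equation}\label{eq:thin}
U=B(x_0,\tfrac{\theta^2}{32}),\qquad U'=B(x_0+\theta v,\tfrac{\theta^2}{32}),\qquad a_0=x_0+\tfrac\theta2v-\varrho e.
\end{equation}
Suppose that one of $x,y$ lies in $U$ and the other in $U'$. Then $\theta/2\le|x-y|\le2\theta$ and $|g(x,a_0,y)|<\theta^2/8$, so $H(x,y)$ meets $B(a_0,\theta/4)$. For $a\in B(a_0,\theta)$, both $x-a$ and $y-a$ equal $\varrho e+O(\theta)$. If $|w|\le1$, it follows that
\[
L[w](x,a,y)=\varrho\,e\cdot(w(x)-w(y))+O(\theta).
\]
Consequently
\begin{equation}\label{eq:step}
e\cdot w(y)\le e\cdot w(x)+C\varrho^{-1}(\theta+[w]_{3,\tau})\qquad\text{if $(x,a,y)$ is a positive $\tau$-tie.}
\end{equation}
For a negative tie the same holds with $x$ and $y$ exchanged.

Call a sequence of sets $Y_n\subset X_n$ \emph{rich} if the following holds for each ball $B(a_0,\varrho)\subset\Omega$ and all large $n$. Whenever $x\in X_n\setminus Y_n$ and all the bisectors $H(x,y)$, $y\in Y_n$, meet $B(a_0,\varrho/4)$, there are $\tau_n$-ties $(x,a,y)$ of both signs with $a\in X_n\cap B(a_0,\varrho)$ and $y\in Y_n$. The two ties may use different $a$ and $y$.

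\begin{lemma}\label{lma:rich}
Let $m=3$. Suppose that for every ball $V\subset\Omega$ and every $\theta>0$ there is a rich sequence $Y_n\subset V$ with $\limsup_n\osc(w_n;Y_n)\le\theta$. Then \eqref{eq:bad} cannot hold.
\end{lemma}

\begin{proof}
Assume \eqref{eq:bad}. We verify (E) and (T) with $Z_n^j=X_n$.

For (T), assume that $B(a,r)$ and $B(b,r)$ lie in $\Omega$. Choose $r'<r$ so that $B(x,r')$ and $B(b,r')$ are disjoint and every bisector between them meets $B(a,r/4)$. A rich sequence in $B(b,r')$ supplies the ties.

For (E), fix $x_0\in\Omega$, a unit vector $e$ and a small $\theta$, and use \eqref{eq:thin}. Take a rich sequence $Y_n\subset U'$ with $\limsup_n\osc(w_n;Y_n)\le\theta$. For large $n$, every $x\in X_n\cap U$ has ties of both signs with points of $Y_n$ and pivots in $B(a_0,\theta)$. By \eqref{eq:step},
\[
\limsup_n\ \osc(e\cdot w_n;X_n\cap U)\le C\theta/\varrho.
\]
Since $\theta$ and $e$ are arbitrary, (E) holds at $x_0$.
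\end{proof}

\subsection{Justification of the linearization}

\begin{lemma}\label{lma:linearization}
There is $c>0$ with the following property. If $X$ is $c$-dense, \eqref{eq:Korn} holds with $K\ge1$, and $\Delta_m(X)\le c/K$, then $\Delta_m(X)\le2K\tau$.
\end{lemma}

\begin{proof}
Let $\phi$ be admissible in the definition of $\Delta_m(X)$, and let $S$ attain the minimum. Put $w=S\circ\phi-\id$ and $t=\max_X|w|\le c/K$. The map $\id+w$ also preserves the comparisons, so every positive tie satisfies $0\le g+L[w]+2t^2$. Hence $[w]_{m,\tau}\le\tau+2t^2$.

Let $\omega(x)=\lambda x+Ax+c_0$ be a best approximation of $w$ in $\sX$. Then $|\omega|\le2t$ on $X$. Since $X$ contains a uniformly nondegenerate simplex, the coefficients of $\omega$ are $O(t)$. The similarity $S'(y)=e^{-\lambda}e^{-A}y-c_0$ satisfies $S'(x+w(x))=x+w(x)-\omega(x)+O(t^2)$. By the minimality of $t$,
\[
t\le\dist(w,\sX)+Ct^2\le K\tau+CKt^2.
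\]
The last term is at most $t/2$ when $c$ is small.
\end{proof}

\section{One-sided Korn inequalities}\label{sec:Korn}

\subsection{Arbitrary dense sets}

The next lemma says that a dense set can avoid only a few thin slabs.

\begin{lemma}\label{lma:slabs}
Fix $B(a_0,\varrho)\subset\Omega$. Let $X$ be $\eps$-dense, with $\eps$ sufficiently small, and let $0<\tau\le\eps$. Let $x\in\Omega$, and let $Y\subset\Omega\setminus\{x\}$ be an $\eps$-separated set such that every $H(x,y)$, $y\in Y$, meets $B(a_0,\varrho/4)$. If there is no positive $\tau$-tie $(x,a,y)$ with $a\in X\cap B(a_0,\varrho)$ and $y\in Y$, then
\[
\#Y\le C\eps^d\tau^{-d-1}.
\]
The same holds for negative ties.
\end{lemma}

\begin{proof}
Fix $0\le\chi\in C_c^\infty(B(a_0,3\varrho/4))$ with $\chi=1$ on $B(a_0,\varrho/2)$. In each cube $Q$ of a grid of side $3\eps$ that meets the support of $\chi$, choose a point $a_Q\in X$. Set
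\[
\mu=(3\eps)^d\sum_Q\chi(a_Q)\delta_{a_Q}.
\]
Fix $\zeta\in C_c^\infty(B(0,1))$ with $\widehat\zeta(\xi)=1+O(|\xi|^d)$, and put $\mu_r=\mu*r^{-d}\zeta(\cdot/r)$. Comparing sums with integrals gives
\begin{equation}\label{eq:low}
\|\mu_r-\chi\|_\infty\le C(\eps/r+r)\qquad(\eps\le r\le1).
\end{equation}
Also $\|\mu_r\|_2^2\le\|\mu_r\|_1\|\mu_r\|_\infty\le C\max\{1,(\eps/r)^d\}$. By Plancherel's theorem,
\begin{equation}\label{eq:energy}
\int_{|\xi|\le R}|\widehat\mu|^2\dd\xi\le C\max\{1,(\eps R)^d\}.
\end{equation}

For $(\nu,s)\in\mathbb S^{d-1}\times\R$, let $\cR f(\nu,s)$ be the integral of $f$ over the hyperplane $\{a:\nu\cdot(a-x)=s\}$. The Fourier slice theorem gives $\|\cR f\|_2^2=c_d\int|\widehat f|^2|\xi|^{1-d}\dd\xi$. By the choice of $\zeta$,
\[
|\widehat\zeta(\xi)-\widehat\zeta(2\xi)|^2|\xi|^{1-d}\le C(1+|\xi|)^{-2d}.
\]
Together with \eqref{eq:energy}, this yields
\begin{equation}\label{eq:scale}
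\|\cR(\mu_r-\mu_{2r})\|_2^2\le Cr^{d-1}\max\{1,(\eps/r)^d\}.
\end{equation}

For $y\in Y$ put $\nu_y=(y-x)/|y-x|$ and $s_y=|y-x|/2$, and let $h=\tau/\diam\Omega$. By \eqref{eq:bisector}, the support of $\mu$ misses the slab $0<\nu_y\cdot(a-x)-s_y\le h$. Let $\sigma$ be a small fixed multiple of $\tau$. Then $\cR\mu_\sigma$ vanishes on the $\sigma$-neighborhood of $(\nu_y,s_y+h/2)$. These neighborhoods have bounded overlap, because $y=x+2s_y\nu_y$ and $Y$ is $\eps$-separated. Their union $W$ therefore has measure at least $c\sigma^d\#Y$.

Every hyperplane in $W$ meets $B(a_0,\varrho/3)$, so $\cR\chi\ge c_1>0$ on $W$. Choose $J$ with $M\eps\le2^J\sigma<2M\eps$, where $M$ is a large constant. By \eqref{eq:low}, $\cR\mu_{2^J\sigma}\ge c_1/2$ on $W$. Telescoping and using \eqref{eq:scale}, we get
\[
c(\sigma^d\#Y)^{1/2}\le\sum_{j=0}^{J-1}\|\cR(\mu_{2^j\sigma}-\mu_{2^{j+1}\sigma})\|_2\le C\sum_{j\ge0}\Big(\frac{\eps^d}{2^j\sigma}\Big)^{1/2}\le C\Big(\frac{\eps^d}{\sigma}\Big)^{1/2}.
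\]
For negative ties, use the slab on the other side of the bisector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Korn}(a)]
If the statement fails, we obtain \eqref{eq:bad} with $K_n=n$ and $\tau_n=n\eps_n^{2d/(d+1)}$. Since $2d/(d+1)>1$, we may take $\eps_n$ so small that $\tau_n\le\eps_n$. We have $\eps_n^d\tau_n^{-d-1}=o(\eps_n^{-d})$. By Lemma \ref{lma:slabs}, any $\eps_n$-separated sets $Y_n\subset X_n$ with $\liminf_n\eps_n^d\#Y_n>0$ form a rich sequence.

Every ball $V\subset\Omega$ contains such sets. Partition the closed unit ball of $\R^d$ into finitely many pieces of diameter at most $\theta$, and keep the points of $Y_n$ whose values $w_n$ fall in the most frequent piece. The resulting sequence is still rich, and $w_n$ has oscillation at most $\theta$ on it. Lemma \ref{lma:rich} gives a contradiction.
\end{proof}

\subsection{Random samples and triples}

The sampling law is a mixture in which the uniform law on $\Omega$ has some weight $\beta>0$. Put $N=\lfloor\beta n/8\rfloor$. Except with probability $e^{-cn}$, at least $4N$ of the first $n$ points come from the uniform component. Conditioning on which points these are, we obtain four disjoint \emph{classes} $Z^1,\dots,Z^4\subset X_n$, each of $N$ independent uniform points.

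We call a sequence of events \emph{typical} if its failure probabilities are summable in $n$. We use only countably many such sequences. By the Borel--Cantelli lemma, almost surely each of them holds for all large $n$.

\begin{lemma}\label{lma:codegree}
There is a constant $D$ for which the following events are typical.
\begin{itemize}
\item[(i)] Each shell $\{y:\big||y-a|^2-R^2\big|\le n^{-3/2}\}$, with $a\in\Omega$ and $R\le\diam\Omega$, contains at most $D$ points of a given class.
\item[(ii)] Wherever two entries of a quadruple are placed in $\Omega$, there are at most $D$ ways to choose the other two from two given distinct classes so that $|g|\le n^{-5/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
After doubling the tolerances, it suffices to consider parameters in a net of size $n^C$. Since $d\ge2$, a shell $\big||y-a|^2-R^2\big|\le s$ with $s\le1$ has volume at most $Cs$. The probability that a shell in (i) contains $k$ points is thus at most $(Cn^{-1/2})^k$. A large constant $k$ proves (i).

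In (ii), the probability that there are $k$ disjoint completing pairs is again at most $(Cn^{-1/2})^k$. So the bipartite graph of completing pairs has bounded matching number. It has bounded degree by (i), and hence boundedly many edges.
\end{proof}

For the rest of this subsection let
\[
\theta=(\log n)^{-2},\qquad\tau=n^{-2}\theta^{2-4d}=n^{-2}(\log n)^{8d-4}.
\]
Fix $x_0\in\Omega$ with rational coordinates, and put $Y_n=Z^1\cap B(x_0,\theta^2/32)$. Typically $\#Y_n$ is of order $n\theta^{2d}$.

\begin{lemma}\label{lma:randomrich}
Almost surely the sequence $Y_n$ is rich.
\end{lemma}

\begin{proof}
It suffices to treat balls $B(a_0,\varrho)$ with rational center and radius, provided that we allow bisectors meeting $B(a_0,\varrho/2)$. Condition on $Z^1$ and on a sample point $x=x_i\notin Y_n$ whose bisectors with $Y_n$ all have this property. Fix a sign.

For each $y\in Y_n$, the pivots $a\in B(a_0,\varrho)$ that make $(x,a,y)$ a tie of this sign fill a volume at least $c\tau$. By Lemma \ref{lma:codegree}(i), each pivot serves at most $D$ points $y$. The union of these sets thus has volume at least $cn\theta^{2d}\tau$. It misses $Z^2\setminus\{x_i\}$ with probability at most
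\[
\exp(-cn^2\theta^{2d}\tau)=\exp(-c\theta^{2-2d})\le\exp(-c\log^4n).
\]
Now sum over $i$ and over the two signs.
\end{proof}

\begin{lemma}\label{lma:paths}
Typically, every $w:X_n\to\R^d$ with $|w|\le1$ satisfies
\[
\osc(w;Y_n)\le C(\theta+[w]_{3,\tau})\log n.
\]
\end{lemma}

\begin{proof}
Fix a coordinate vector $e$ and use the sets \eqref{eq:thin}. Put $Y=Z^1\cap U=Y_n$ and $Y'=Z^1\cap U'$. Typically both sizes lie in $[\ell,2\ell]$ for some $\ell\ge cn\theta^{2d}$. For $x,y$ on opposite sides of the partition $Y\cup Y'$, draw an arc $x\to y$ if some $a\in Z^2\cap B(a_0,\theta)$ makes $(x,a,y)$ a positive $\tau$-tie. By \eqref{eq:step}, it suffices to join every ordered pair of points of $Y$ by a directed path of length at most $C\log n$.

We first show that no pivot position creates more than $C\log n$ arcs. For fixed $a\in B(a_0,\theta)$, the expected number of pairs $(x,y)\in Y\times Y'$ with $|g(x,a,y)|\le2\tau$ is at most
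\[
Cn^2\cdot\theta^{2d}\cdot\tau\theta^{2(d-1)}=C.
\]
The probability that $k$ disjoint such pairs exist is at most $C^k/k!$. For $k=\lceil\log n\rceil$ this is smaller than every power of $n$. Using a net of pivots, we find that typically the pairs with $|g(x,a,y)|\le\tau$ have matching number at most $k$ for every $a$. They have degree at most $D$ by Lemma \ref{lma:codegree}(i). This proves the claim, which concerns only $Z^1$.

Condition on $Z^1$. Except with probability $e^{-cn}$, the class $Z^2$ contains a Poisson process of intensity $N/(2|\Omega|)$. Assign each point of this process uniformly at random to one of the arcs that it creates, if there are any. The numbers of points assigned to the different possible arcs are independent Poisson variables. The pivots for a given arc fill a volume at least $c\tau\theta^{d-2}$, by \eqref{eq:bisector}. Our digraph therefore contains one whose arcs are independent and have probability $p=cn\tau\theta^{d-2}/\log n$. Note that
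\[
p\ell\ge c\,\theta^{-d}/\log n\ge c\log^3n.
\]

Typically, every set of $s\ge1$ vertices on one side has at least $2s$ out-neighbors, or has two thirds of the other side as out-neighbors. Indeed, the failure probability is at most $\sum_{s\ge1}n^{3s}e^{-ps\ell/3}$. The same holds for in-neighbors. Hence, within $C\log n$ steps, every vertex of $Y$ reaches two thirds of $Y$ and is reached from two thirds of $Y$. Any two such subsets intersect, which gives the required paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Korn}(b)]
Almost surely, Lemmas \ref{lma:randomrich} and \ref{lma:paths} apply to every rational $x_0$, and $X_n$ becomes dense. If \eqref{eq:Korn} fails for infinitely many $n$, we obtain \eqref{eq:bad} with $K_n=(\log n)^2$. Then $\osc(w_n;Y_n)\le C/\log n\to0$ for each rational $x_0$. This contradicts Lemma \ref{lma:rich}.
\end{proof}

\subsection{Random samples and quadruples}

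Now let $K=e^{\Lambda\sqrt{\log n}}$ and $\tau=Kn^{-3}$. The constants in this subsection do not depend on $\Lambda$. At this gap we can no longer rely on thin triangles, and all three anchors of a tie affect the measurement. We therefore average over the anchors.

Fix a ball $B_0=B(x_0,2\varrho)\subset\Omega$. Fix $0\le\chi\in C_c^\infty(B_0)$ with $\chi=1$ on $B(x_0,\varrho)$, and a smooth $\eta\ge0$ that vanishes on $[0,\varrho/4]$ and equals $1$ on $[\varrho/2,\infty)$. Put
\[
\psi(x,a,b,b')=\chi(a)\chi(b)\chi(b')\,\eta(|x-a|)\,\eta(|b-b'|).
\]
On the support of $\psi$, the gradient of $g$ in each entry has length at least $\varrho/4$.

Fix a class $Z^i$. For $x\in Z^i\cap B_0$, let $a,b,b'$ run through the other three classes in a fixed order. Choose a sign, a function $\Phi$ equal to $\psi$ times a fixed polynomial, and one entry $y$ among $a,b,b'$. Define
\[
Tf(x)=\frac1{N^3\tau}\sum_{a,b,b'}\mathbf 1_{\{0<\pm g\le\tau\}}\,\Phi(x,a,b,b')f(y),\qquad
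\overline Tf(x)=\frac1N\sum_yk(x,y)f(y).
\]
Here $k(x,y)$ is the average of $\Phi\,\delta(g)$ over the other two entries in $\Omega^2$. It is smooth by the coarea formula, and it does not depend on the sign. Only points $y\in B_0$ contribute. All $\ell^p$ norms below refer to counting measure.

\begin{lemma}\label{lma:operators}
Let $\kappa=1/(6d)$ and $E=T-\overline T$. Typically
\[
\|E\|_{\ell^2\to\ell^2}\le K^{-1/3},\qquad\|E\|_{\ell^\infty\to\ell^\infty}\le C,\qquad\|Ef\|_\infty\le CK^{-\kappa}\big(\|f\|_\infty+\operatorname{Lip}f\big),
\]
where the last estimate holds for all Lipschitz functions $f$ on $B_0$.
\end{lemma}

\begin{proof}
We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}. It states that if $M_j$ are independent centered matrices with at most $N$ rows and columns, $\|M_j\|\le R$, and both $\|\sum\mathbb EM_jM_j^T\|$ and $\|\sum\mathbb EM_j^TM_j\|$ are at most $\sigma^2$, then
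\[
\mathbb P\Big(\Big\|\sum M_j\Big\|\ge t\Big)\le2N\exp\Big(-\frac{t^2/2}{\sigma^2+Rt/3}\Big).
\]

Call the two remaining entries $u$ and $z$, and condition on all classes except that of $z$. Then $T=\sum_zT_z$ is a sum of $N$ independent matrices. Write $|T_z|$ for the entrywise absolute value. By Lemma \ref{lma:codegree}(ii), applied to the conditioned classes, all row and column sums of $|T_z|$ are at most $C/K$, wherever $z$ lies. The entries of $\sum_z\mathbb E|T_z|$ are at most $C/N$. Bounding norms by row and column sums, we may take $R\le C/K$ and $\sigma^2\le C/K$ for the centered summands. Hence $\|T-\mathbb ET\|\le K^{-1/3}/2$, except with probability $2N\exp(-cK^{1/3})$.

By the coarea formula, the $(x,y)$ entry of the conditional mean $\mathbb ET$ is
\[
\frac1{N^2}\sum_u\Big(\frac1{|\Omega|}\int\Phi\,\delta(g)\dd z+O(\tau)\Big).
\]
By Hoeffding's inequality in $u$, typically this equals $N^{-1}(k(x,y)+O(n^{-1/3}))$ for all $x,y$. The first estimate follows.

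Partition $B_0$ into at most $CK^{1/4}$ cells $Q$ of diameter at most $K^{-1/(4d)}$. The scalar Bernstein inequality, with the same $R$ and $\sigma^2$, shows that typically $|E\mathbf 1_Q(x)|\le K^{-1/3}$ for all $x$ and $Q$. Summing over $Q$ in the case $\Phi=\psi$ gives $T1\le C$. Since $|\Phi|\le C\psi$ in general, the second estimate follows. Approximating $f$ by a constant on each cell gives the third, with the factor $C(K^{-1/12}+K^{-1/(4d)})\le CK^{-\kappa}$.
\end{proof}

\begin{lemma}\label{lma:averaged}
If $\Lambda$ is large, the following is typical. For every $w:X_n\to\R^d$ with $|w|\le1$ and $[w]_{4,\tau}\le1/K$, there are $C$-Lipschitz fields $u_1,\dots,u_4$ on $B_0$ such that
\[
|w-u_i|\le CK^{-\kappa/2}\qquad\text{on }Z^i\cap B_0.
\]
\end{lemma}

\begin{proof}
For $x\in Z^i\cap B_0$ define
\[
S^\pm(x)=\frac1{N^3\tau}\sum_{a,b,b'}\mathbf 1_{\{0<\pm g\le\tau\}}\psi\,L[w],\qquad
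V(x)=\frac1{N^3\tau}\sum_{a,b,b'}\mathbf 1_{\{0<g\le\tau\}}\psi\,L[w]\,(x-a).
\]
On positive ties $|L[w]|\le L[w]+2/K$, and on negative ties $L[w]\le1/K$. Therefore
\begin{equation}\label{eq:V}
|V|\le C(S^++C/K)\le C|S^+-S^-|+C/K.
\end{equation}

Expand $L[w]=(x-a)\cdot(w(x)-w(a))-(b-b')\cdot(w(b)-w(b'))$. The terms involving $w(a),w(b),w(b')$ are finitely many operators $T$ applied to components of $w$. The coefficients of $w(x)$ have the form $T1(x)$. By Lemma \ref{lma:operators} and Hoeffding's inequality, they differ from the corresponding integrals by $O(K^{-\kappa})$.

Replace each $T$ by $\overline T$, and each coefficient of $w(x)$ by its integral. Then $S^+-S^-$ becomes zero and $V(x)$ becomes $A(x)w(x)-U_i(x)$. Here $U_i$ is bounded and Lipschitz with constant $C$, and
\[
A(x)=\frac1{|\Omega|^3}\int\psi\,(x-a)\otimes(x-a)\,\delta(g)\dd a\dd b\dd b'.
\]
The matrix $A$ is smooth and positive definite on $\overline{B_0}$. Indeed, the anchors $a\in B(x_0,\varrho)$ with $\varrho/2<|x-a|<3\varrho/2$ form a nonempty open set, and each of them has positive weight. Set $u_i=A^{-1}U_i$, and let $r=w-u_i$ on $Z^i\cap B_0$. By \eqref{eq:V} and the third estimate of Lemma \ref{lma:operators},
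\begin{equation}\label{eq:r}
|r|\le C\sum_E|Er|+CK^{-\kappa}\qquad\text{on }(Z^1\cup\dots\cup Z^4)\cap B_0.
\end{equation}
The sum is over boundedly many of the operators $E$, each acting componentwise on the restriction of $r$ to one class.

Suppose that $r=r'+r''$ with $\|r'\|_\infty\le\alpha$ and $\|r''\|_2\le\alpha'$. Insert this in \eqref{eq:r} and truncate $r$ at the level $C_1(\alpha+K^{-\kappa})$, for a suitable constant $C_1\ge2$. We obtain a new decomposition with the bounds
\[
C_1(\alpha+K^{-\kappa})\qquad\text{and}\qquad CK^{-1/3}\alpha'\le K^{-1/4}\alpha'.
\]
Start from $\alpha=0$ and $\alpha'=C\sqrt n$, and repeat this $J=\lceil4\log n/\log K\rceil$ times. Since $\|\cdot\|_\infty\le\|\cdot\|_2$,
\[
\|r\|_\infty\le2C_1^JK^{-\kappa}+Cn^{-1/2}.
\]
Finally, $C_1^J\le C_1K^{4(\log C_1)/\Lambda^2}\le C_1K^{\kappa/2}$ when $\Lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Korn}(c)]
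If the inequality fails for infinitely many $n$, we obtain \eqref{eq:bad}. Lemma \ref{lma:averaged} gives (E) for the classes $Z^1,Z^2,Z^3$. By Lemma \ref{lma:trilateration}, it remains to show that (T) holds almost surely.

Consider rational balls $U_0$ and $U_1,U_2,U_3\subset\Omega$, with $U_0$ at positive distance from $U_1$. Assume that for all $(x,a,b)\in U_0\times U_1\times U_2$, the sphere $\partial B(b,|x-a|)$ meets the concentric half of $U_3$. For any data in (T) there are such balls with $x\in U_0$, $U_1\cup U_3\subset B(a,r)$ and $U_2\subset B(b,r)$.

Condition on $Z^1$, $Z^2$ and a sample point $x_i\in U_0$, and fix a sign. Typically there are at least $cn^2$ pairs $(a,b)\in(Z^1\cap U_1)\times(Z^2\cap U_2)$. For each pair, the points $b'\in U_3$ that complete a tie of the given sign fill a volume at least $c\tau$. By Lemma \ref{lma:codegree}(ii), the union of these sets has volume at least $cn^2\tau$. It misses $Z^3\setminus\{x_i\}$ with probability at most $e^{-cK}$. Summing over $i$ and over the two signs proves (T).
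\end{proof}

\subsection{Convergence rates}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:random} and \ref{thm:dense}]
For small $\eps$, Lemma \ref{lma:qualitative} and Theorem \ref{thm:Korn}(a) verify the hypotheses of Lemma \ref{lma:linearization}. This gives $\Delta_3(X)\le C\eps^{2d/(d+1)}$. For the remaining $\eps$, use $\Delta_3(X)\le\diam\Omega$.

Since $\Omega$ is Lipschitz, almost surely a random sample is $C(\log n/n)^{1/d}$-dense for large $n$. The bound just proved gives $\Delta_4(X_n)\le\Delta_3(X_n)\le n^{-c}$. In cases (b) and (c) of Theorem \ref{thm:Korn} we have $K=n^{o(1)}$, so Lemma \ref{lma:linearization} applies again. It yields
\[
\Delta_3(X_n)\le2n^{-2}(\log n)^{8d-2},\qquad\Delta_4(X_n)\le2n^{-3}e^{2\Lambda\sqrt{\log n}}.\qedhere
\]
\end{proof}

\section{Examples and lower bounds}\label{sec:examples}

In each example one point moves at least twice as far as all the others. No similarity can undo such a motion.

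\begin{lemma}\label{lma:spike}
Let $X$ be $\eps$-dense and let $\phi=\id+w$, where $|w(x_1)|=t$ and $|w|\le t/2$ on $X\setminus\{x_1\}$. If $\eps$ and $t$ are small, then $\max_X|S\circ\phi-\id|\ge t/8$ for every $S\in\sS$.
\end{lemma}

\begin{proof}
Otherwise the affine map $S-\id$ is $O(t)$ on $\phi(X)$, so its Lipschitz constant is $O(t)$. Take $x_2\in X\setminus\{x_1\}$ within distance $C\eps$ of $x_1$. Then
\[
t/2\le|w(x_1)-w(x_2)|\le t/4+Ct(\eps+t),
\]
which is impossible.
\end{proof}

\subsection{Moving one point}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:dense}]
Let $h$ be a small multiple of $\eps$, so that $h\mathbb Z^d\cap\Omega$ is $\eps/2$-dense. Let $X^s$ be this set with one point far from $\partial\Omega$ shifted by $se_1$. Every difference of two squared distances in $X^s$ has the form
\[
jh^2+2khs+\sigma s^2,\qquad j,k\in\mathbb Z,\quad|kh|\le C,\quad\sigma\in\{0,\pm1\}.
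\]
Let $t$ be a small multiple of $h^2$. For $0<s\le2t$, the sign of this expression is that of the first nonzero number among $j,k,\sigma$. Thus $X^t$ and $X^{2t}$ have the same inequalities and the same equalities among their distances. Lemma \ref{lma:spike} gives $\Delta_4(X^t)\ge t/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}(ii) for triples]
Let $t=8\gamma n^{-2}$. With probability at least $1-Cn^2t$, the two distances in every triple of distinct points involving $x_1$ differ by more than $2t$. Moving $x_1$ by $t$ then preserves all triple comparisons, and Lemma \ref{lma:spike} applies.
\end{proof}

\subsection{Moving a tree of points}

A point can be moved across a tie if the three other points of the tie give way, and each of them needs to move only half as far. We iterate this observation.

\begin{proof}[Proof of Theorem \ref{thm:random}(ii) for quadruples]
Let $G=e^{c_0\sqrt{\log n}}$ with $c_0$ small, and put $t_j=2^{-j}Gn^{-3}$. With probability $1-o(1)$, all distances in $X_n$ are distinct and at least $s:=n^{-11/10}$. We work on this event. A \emph{comparison} is a set of two distinct pairs of sample points, and its \emph{margin} is the absolute difference of the two distances.

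\emph{The exploration.} Give $x_1$ level $0$, and process points in order of level. When a point $p$ of level $j$ is processed, examine in turn each comparison that involves $p$ and has margin at most $4t_j$, except the one that gave $p$ its level. If the comparison involves three points that have no level yet, give them level $j+1$ and call it a \emph{branch} of level $j$. Otherwise stop and declare failure.

\emph{The displacement.} Suppose that there is no failure. Move $x_1$ by $t_0$ in any direction. For each branch $\{\{p,a\},\{b,b'\}\}$ of level $j$, move each of $a,b,b'$ by $t_{j+1}$ along the original line of its pair, in the direction that increases the margin. Leave all other points fixed.

The margin of a branch increases by at least $3t_{j+1}-t_j>0$. Consider any other comparison involving a moved point, and let $j$ be the least level occurring in it. Its margin exceeds $4t_j$ and changes by at most $4t_j$. So all comparisons are preserved, and Lemma \ref{lma:spike} gives $\Delta_4(X_n)\ge t_0/8$.

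\emph{The probability of failure.} A failure produces a comparison $e'$ of margin at most $4t_0$ that is not a branch and involves $f\le2$ points without a level. The branches that lead from $x_1$ to the other points of $e'$ form a tree $\mathcal T$ with at most four branches of each level. We bound the expected number of such pairs $(\mathcal T,e')$ whose points are $s$-separated.

A branch of level $j$ can be attached to $\mathcal T$ in at most $Cn^3$ ways. Given the earlier points, its margin condition has probability at most $Ct_j$. If $\mathcal T$ has $k$ branches, there are at most $C(1+3k)^4n^f\le C2^kn^f$ choices of $e'$. The sum over all trees, including the factor $2^k$, is therefore at most
\begin{equation}\label{eq:trees}
C\prod_{j\ge0}(1+CG2^{-j})^4\le e^{C\log^2G}=n^{Cc_0^2}.
\end{equation}
It remains to find the extra factor contributed by $n^f$ and by the margin condition on $e'$.

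A point that occurs in just one pair of $e'$ is confined to a shell of volume at most $Ct_0$. A point that occurs in both pairs is confined to a slab, which meets $\Omega$ in volume at most $Ct_0/s$. The extra factor is thus at most $Cn^2t_0$ if $f=2$, and at most $Cnt_0/s$ if $f=1$.

Let $f=0$. Take a branch $\{\{p,a\},\{b,b'\}\}$ of the greatest level $j$ in $\mathcal T$. Its new points $a,b,b'$ occur in no other branch of $\mathcal T$, and $e'$ involves at least one of them. We integrate over these three points with all others fixed. There are three cases.
\begin{itemize}
\item The comparison $e'$ omits one of $a,b,b'$. Integrate first over the omitted point, and then over one that $e'$ involves. This gives $Ct_j\cdot t_0/s$.
\item The comparison $e'$ involves all three points and has $\{b,b'\}$ as a pair. Its other pair is then $\{q,a\}$ with $q\ne p$. The comparison $\{\{p,a\},\{q,a\}\}$ has margin at most $8t_0$ and omits $b$ or $b'$, so the first case applies to it.
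\item In the remaining case $b'$ occurs in exactly one pair $\{q,b'\}$ of $e'$, and $q\ne b$. The branch confines $b'$ to a shell about $b$ of thickness $8t_j$. On each sphere of this shell, $e'$ confines $b'$ to a slab of width at most $Ct_0/s$, and hence to an area at most $C(t_0/s)^{1/2}$. This gives $Ct_j(t_0/s)^{1/2}$.
\end{itemize}
In all cases, including $f=1$ and $f=2$, the extra factor is at most $CGn^{-9/10}$. By \eqref{eq:trees}, the probability of failure is at most $CGn^{Cc_0^2-9/10}+o(1)$. This tends to zero when $c_0$ is small.
\end{proof}

\end{document}
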